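\documentclass[11pt,fleqn,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newcommand{\p}{\partial}
\newcommand{\D}{\mathrm D}
\newcommand{\Db}{\bar{\mathrm D}}
\newcommand{\T}{\mathrm T}
\newcommand{\ii}{\mathrm i}
\newcommand{\F}{\mathsf F}
\newcommand{\sA}{\mathsf A}
\newcommand{\sC}{\mathsf C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dv}{div}

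\begin{document}
\noindent{\LARGE\bf Generalized symmetries, conservation laws\\ and B\"acklund transformations\\ of multi-layer quasi-geostrophic problem\par}

\vspace{6mm}\noindent\hspace*{10mm}\parbox{140mm}{\small
We prove that all generalized symmetries of the quasi-geostrophic model with any number $m\geqslant2$ of layers are Lie symmetries, and we find its cosymmetries and local conservation laws of all orders. This confirms a conjecture of Koval, Bihlo and Popovych. We also show that every B\"acklund transformation between two such models, of any order and with finitely or countably many nonlocal variables, acts on generic solutions as a point transformation. Every nonconstant differential substitution between physical models is a point transformation up to duplicating layers. In particular, no such substitution lowers the number of layers. The proofs allow for a free surface, bottom topography and any irreducible coupling matrix, which for conservation laws is assumed symmetrizable.
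}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Classical group analysis of a fluid model deals with transformations of its independent and dependent variables. It leaves open whether there are symmetries involving derivatives, conservation laws of high order, or nonlocal transformations to another model. No computation of bounded order can exclude such objects, and complete answers are known for few models.

For the three-dimensional Navier--Stokes equations, all generalized symmetries and local conservation laws were found in~\cite{gusy}. The same was recently done for the three-dimensional incompressible Euler equations by Shevyakov~\cite{shev}, who thereby proved Olver's conjecture~\cite{olve} for them. For the one-layer vorticity equation, lists of conservation laws were checked to be complete up to characteristics of order four~\cite{bihl2020} and, on the $\beta$-plane, of order two~\cite{kapt}. This equation also has a Lax pair with an associated Darboux transformation~\cite{liyu}.

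Lie symmetries of the two-layer quasi-geostrophic model were studied in~\cite{bihl2011}, and its Lax representations and conservation laws in~\cite{moro}. For an arbitrary number of layers, Koval, Bihlo and Popovych computed the maximal Lie invariance algebra, the point symmetry pseudogroup and the equivalence groupoid~\cite[Theorems~8, 12 and~14]{kova}. They also listed four families of conservation laws, announced that the list is complete up to order two, and conjectured its completeness in general. Generalized symmetries were named as an open problem~\cite[Section~10]{kova}.

Our aim is to remove the restriction to point transformations from these three theorems and to prove the conjecture.

Section~\ref{sec:model} introduces a class of systems containing that of~\cite{kova} and two partial linearizations on their equation manifolds. In Section~\ref{sec:sym} we show that each generalized symmetry is a Lie symmetry (Theorem~\ref{thm:sym}). Cosymmetries and conservation laws are derived from this in Section~\ref{sec:cl} (Theorem~\ref{thm:cl}). Section~\ref{sec:back} treats finite transformations. We prove that each nonzero submodule of the module of contact forms retains both elliptic and advective characteristics. This leads to Theorem~\ref{thm:back}, which describes B\"acklund correspondences between models with possibly different numbers of layers. Two amendments to statements of~\cite{kova} are given in Remarks~\ref{rem:trace} and~\ref{rem:flip}.

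Several ingredients have precedents. Complex spatial variables are used as in~\cite{kova}. Comparing elliptic with advective characteristics, and recovering cosymmetries from symmetries by a Hamiltonian operator, is also the strategy of~\cite{shev}. The operator we need is the multi-layer version of the one found by Krasil'shchik and Morozov~\cite{krmo}. Lemma~\ref{lem:res} is a three-wave resonance argument in the spirit of Zakharov and Schulman~\cite{zakh}. The invariance of the characteristic variety under Lie--B\"acklund isomorphisms, see Malgrange~\cite{malg}, is the idea behind Section~\ref{sec:back}.

\section{Model and its equation manifold}\label{sec:model}

\subsection{Classes of systems}

Let $\mathcal Q$ be the class of systems
\begin{gather}\label{eq:sys}
q_t+\{\psi,q\}=0,\quad q:=L\psi+b,\quad L:=\Delta+\F,\quad \Delta:=\D_x^2+\D_y^2,
\end{gather}
for $\psi=(\psi^1,\dots,\psi^m)^{\mathsf T}$, $m\geqslant2$. The bracket $\{f,g\}:=f_xg_y-f_yg_x$ acts on tuples componentwise, and $b$ is a tuple of smooth functions of $(x,y)$. The constant real matrix $\F=(f_{ij})$ is irreducible, i.e., any two indices are joined by a directed path of nonzero off-diagonal entries. A free surface changes the diagonal of~$\F$, while topography and the Coriolis parameter enter~$b$.

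Put $\one:=(1,\dots,1)^{\mathsf T}$. The subclass $\mathcal M'$ consists of the systems where $\F$ is tridiagonal, $\F\one=0$ and $b=\beta y\one$ with $\beta\ne0$. The physical class $\mathcal M$ of~\cite{kova} is singled out from $\mathcal M'$ by the conditions $f_{i,i\pm1}>0$ and $\beta>0$. For a system in $\mathcal M'$, define $\mathsf W:=\diag(H_1,\dots,H_m)$ by $H_1=1$ and $H_if_{i,i+1}=H_{i+1}f_{i+1,i}$. Then $\mathsf W\F$ is symmetric and $\ker\F=\langle\one\rangle$, so $\im\F=\{v\mid\sum_iH_iv^i=0\}$. Thus $\one\in\im\F$ if and only if $\tr\mathsf W=0$, which never happens in~$\mathcal M$.

\begin{notation}
Repeated indices are not summed, and a bar means complex conjugation. We set $\D:=\D_x-\ii\D_y$, so that $\Delta=\D\Db$ and $2\ii\{f,g\}=\D f\,\Db g-\Db f\,\D g$. The material derivative in the $i$th layer,
\[
\T_i:=\D_t+\{\psi^i,\cdot\}=\D_t+u^i\D+\bar u^i\Db,\quad u^i:=\tfrac\ii2\Db\psi^i,
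\]
is a derivation of the bracket. Further, $\T:=\diag(\T_i)$, $\mathsf U:=\diag(u^i)$, $\psi_k:=\D_t^k\psi$ and $q_k:=\D_t^kq$. For $n\geqslant0$ we write $\D^{(n)}:=\D^n$ and $\D^{(-n)}:=\Db^n$.
\end{notation}

A \emph{spatial operator} is a differential operator in $\D$ and $\Db$. If its order is at most $n$, its symbol $\sigma_n$ is obtained from the terms of order~$n$ by the replacement $(\D,\Db)\to(\zeta,\bar\zeta)$. For a scalar spatial operator $R$ of order at most~$n$,
\begin{gather}\label{eq:comm}
\begin{split}
&\sigma_{n+1}(\T_jR-R\T_l)=\big((u^j-u^l)\zeta+(\bar u^j-\bar u^l)\bar\zeta\big)\sigma_n(R),\qquad
\sigma_n([\T_i,R])=\mathcal L_i\sigma_n(R),\\
&\mathcal L_i:=\T_i-(\zeta\,\D u^i+\bar\zeta\,\D\bar u^i)\p_\zeta-(\zeta\,\Db u^i+\bar\zeta\,\Db\bar u^i)\p_{\bar\zeta}.
\end{split}
\end{gather}

\subsection{Coordinates and their levels}

The functions $t$, $x$, $y$, $\psi_{k,n}:=\D^{(n)}\psi_k$ with $n\in\mathbb Z$, and the spatial derivatives of all $q_k$ are coordinates on the infinite jet space. The system~\eqref{eq:sys} and its differential consequences are the equations
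\begin{gather}\label{eq:qk}
q_{k+1}=\sum_{l=0}^k\binom kl\{q_{k-l},\psi_l\},\quad k\geqslant0,
\end{gather}
and their spatial derivatives. Hence the manifold $\mathcal E$ defined by them has the global coordinates $t$, $x$, $y$ together with the following \emph{fibre coordinates}: $\D^a\Db^cq^i$, of \emph{level} $-1$, and $\psi^i_{k,n}$, of level $k\geqslant0$.

We work on a \emph{box} in $\mathcal E$, i.e., a product of open intervals in the corresponding real coordinates, all but finitely many of which equal $\mathbb R$. The box may be the whole of $\mathcal E$. Let $\A$ be the algebra of smooth complex-valued functions of finitely many coordinates on it. Let $\A_k$ consist of the functions that involve no coordinates of level greater than~$k$, and $\B$ of the functions of $(t,x,y)$. Then $\A_k$ is closed under $\D$ and~$\Db$, $\D_t\A_k\subseteq\A_{k+1}$ and $q_k\in\A_{k-1}^m$.

Take an auxiliary tuple $h$ subject only to the equation $Lh=0$. Let $\mathcal H$ be the free $\A$-module with basis $h^i_n:=\D^{(n)}h^i$. The operators $\D$ and $\Db$ act on it by the Leibniz rule and the relation $\D\Db h=-\F h$. For $k\geqslant0$, the map
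\[
\delta_k\colon\A_k\to\mathcal H,\quad \delta_kf:=\sum_{i,n}\frac{\p f}{\p\psi^i_{k,n}}h^i_n,
\]
is a derivation with kernel $\A_{k-1}$. It commutes with $\D$ and $\Db$ because $L\psi_k\in\A_{k-1}^m$. Since $\D_t\psi_{k,n}=\psi_{k+1,n}$, we also have
\begin{gather}\label{eq:delta}
\delta_{k+1}\T_if=\delta_kf\quad\mbox{for } f\in\A_k,\qquad \delta_kq_{k+1}=\{q,h\}.
\end{gather}

\subsection{Linearization along a vorticity wave}

On the ring of formal series $\mathcal S:=\A[[\zeta^{-1},\bar\zeta^{-1}]][\zeta,\bar\zeta]$, the commuting operators $\nabla:=\D+\zeta$ and $\bar\nabla:=\Db+\bar\zeta$ are invertible. For instance, $\bar\nabla^{-1}=\sum_{p\geqslant0}\bar\zeta^{-p-1}(-\Db)^p$. The operator $\nabla\bar\nabla+\F$ is invertible on $\mathcal S^m$ as well.

For $v\in\mathbb C^m$ we define a derivation $\ell_v\colon\A\to\mathcal S$ by $\ell_vf:=\sum_w(\p f/\p w)\ell_vw$, where $w$ runs through the fibre coordinates and, by induction on the level,
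\[
\ell_v(\D^a\Db^cq):=\zeta^a\bar\zeta^cv,\qquad \ell_v\psi_{k,n}:=\nabla^{(n)}(\nabla\bar\nabla+\F)^{-1}\ell_vq_k.
\]
It vanishes on $\B$. The identities $\ell_v\D=\nabla\ell_v$ and $\ell_v\Db=\bar\nabla\ell_v$ hold on the coordinates by construction, and thus on $\A$ by the chain rule.

\begin{lemma}\label{lem:indep}
Let $\A\to K$ be a homomorphism to a field under which all $\Db u^i$ and $\D\bar u^i$ have nonzero images. If a finite sum $\sum_wa_w\ell_vw$ with $a_w\in K$ vanishes for all~$v$, then all $a_w$ are zero.
\end{lemma}

\begin{proof}
Induction on $k$ using~\eqref{eq:qk} gives, up to terms of lower degree in~$\zeta$,
\[
\ell_vq_k=\zeta^k(-\mathsf U)^kv+\cdots,\qquad \ell_v\psi_k=\zeta^{k-1}\bar\nabla^{-1}(-\mathsf U)^kv+\cdots.
\]
Suppose that there is a nontrivial relation, and let $k$ be the highest level occurring in it. Clearly $k\geqslant0$. Interchanging the roles of $\D$ and $\Db$ if necessary, we can assume that some $\psi^i_{k,n}$ with $n\geqslant0$ occurs. Let $d$ be the maximum of $l+n-1$ over the occurring $\psi^i_{l,n}$ with $n\geqslant0$, so that $d\geqslant k-1$.

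Collect the coefficients of $\zeta^d\bar\zeta^{-p-1}$, $p\geqslant0$. Coordinates of level $-1$ do not contribute. Neither do the $\psi^i_{l,n}$ with $n<0$: for them $l-1\leqslant d$, and the coefficient of the top power $\zeta^{l-1}$ is a polynomial in~$\bar\zeta$. Denoting by $a^i_l$ the coefficient of $\psi^i_{l,d+1-l}$ in the relation, we obtain
\[
\sum_{l=0}^k(-1)^la^i_l\,\Db^p\big((u^i)^l\big)=0\quad\mbox{for all $i$ and all $p\geqslant0$}.
\]
The Wronskian of $1,u^i,\dots,(u^i)^k$ with respect to $\Db$ is $1!\cdots k!\,(\Db u^i)^{k(k+1)/2}$. Hence all $a^i_l$ vanish, contrary to the choice of~$d$.
\end{proof}

\begin{corollary}\label{cor:darb}
If $f\in\A$ and $\D f$ or $\Db f$ belongs to $\B$, then $f\in\B$.
\end{corollary}

\begin{proof}
The invertibility of $\nabla$ and $\bar\nabla$ gives $\ell_vf=0$. Apply Lemma~\ref{lem:indep} to the evaluation at points where all $\Db u^i$ are nonzero. Such points are dense, so $\p f/\p w=0$ for every~$w$.
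\end{proof}

\section{Generalized symmetries}\label{sec:sym}

As usual, a generalized symmetry is identified with the restriction of its characteristic to~$\mathcal E$. This is a real tuple $\eta\in\A^m$ satisfying the linearized system
\begin{gather}\label{eq:lin}
\T L\eta=\{q,\eta\}.
\end{gather}
We first study the kernel and the image of $L$ on $\mathcal H^m$.

\begin{lemma}\label{lem:op}
If $X\in\mathcal H^m$ and $LX=0$, then $X=Ph$, where $P=\sum_n\sA_n\D^{(n)}$ and $\sA_n$ are matrices over~$\B$. Moreover, $LP=\tilde PL$ for a spatial operator $\tilde P$ over $\B$ with the same principal symbol as~$P$.
\end{lemma}

\begin{proof}
Write $X=\sum_n\sA_nh_n$. For $n\geqslant0$, the coefficient of $h_{n+1}$ in $LX$ is
\[
\Db\sA_n+\Delta\sA_{n+1}+[\F,\sA_{n+1}]-(\D\sA_{n+2})\F.
\]
By Corollary~\ref{cor:darb} and descending induction, the entries of $\sA_n$ lie in $\B$ for $n\geqslant0$. The case $n<0$ is symmetric. Right division by $L$ gives $LP=\tilde PL+\sum_n\mathsf B_n\D^{(n)}$, and the remainder is zero since $LPh=0$. It remains to compare principal symbols.
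\end{proof}

\begin{lemma}\label{lem:res}
Let $P$ and $\tilde P$ be as in Lemma~\ref{lem:op} and $a_0,a_1\in\B$. If
\[
Y:=\tilde P\{q,h\}-\{q,Ph\}+a_0\{q,h\}+a_1\{q_1,h\}\in L\mathcal H^m,
\]
then $a_0=a_1=0$ and $P$ is the multiplication by a scalar function of~$t$.
\end{lemma}

\begin{proof}
Apply $\ell_v$ to the coefficients of elements of $\mathcal H$ and give the term $\zeta^a\bar\zeta^ch^i_n$ the weight $a+c+|n|$. For $n\geqslant0$ write $\nu^nh$ and $\bar\nu^nh$ in place of $h_n$ and $h_{-n}$. A part of fixed weight then becomes a linear form in $h$ over the ring $\A[\zeta^{\pm1},\bar\zeta^{\pm1},\nu,\bar\nu]/(\nu\bar\nu)$.

On the part of highest weight, $\D$ and $\Db$ act as the multiplications by $\zeta+\nu$ and $\bar\zeta+\bar\nu$. These multiplications are injective, as one sees from the terms of lowest degree in $(\nu,\bar\nu)$. Since $Y\in L\mathcal H^m$, the highest part of $\ell_vY$ is divisible by $\zeta+\nu$. It therefore vanishes at
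\begin{gather}\label{eq:res}
\nu=-\zeta,\quad\bar\nu=0.
\end{gather}

Put $\mathsf V:=\diag v$. The highest part of $2\ii\,\ell_v\{q,h\}$ is $(\zeta\bar\nu-\bar\zeta\nu)\mathsf Vh$, which equals $\zeta\bar\zeta\mathsf Vh$ at~\eqref{eq:res}. That of $2\ii\,\ell_v\{q_1,h\}$ has the additional factor $-(\mathsf U\zeta+\bar{\mathsf U}\bar\zeta)$. Take $n:=\max(1,\ord P)$ and $v=\one$. The part of weight $n+2$ gives
\[
\sA_{-n}\bar\zeta^n-\sA_n(-\zeta)^n=
\begin{cases}0,&n\geqslant2,\\ a_1(\mathsf U\zeta+\bar{\mathsf U}\bar\zeta),&n=1.\end{cases}
\]
The first case contradicts the choice of~$n$. In the second, $\sA_{\pm1}$ and $a_1$ depend only on $(t,x,y)$, whereas $u^i=\frac\ii2\psi^i_{0,-1}$. Hence $a_1=0$ and $P=\tilde P=\sA_0$.

The part of weight two now gives $[\sA_0,\mathsf V]+a_0\mathsf V=0$ for all~$v$. Thus $a_0=0$ and $\sA_0$ is diagonal. The equality $LP=PL$ means that $\D\sA_0=\Db\sA_0=0$ and $[\F,\sA_0]=0$, and a diagonal matrix commuting with an irreducible one is scalar.
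\end{proof}

\begin{lemma}\label{lem:time}
Any solution of~\eqref{eq:lin} has the form $\eta=\tau(t)\psi_t+P\psi+\mu$, where $P$ is as in Lemma~\ref{lem:op} and $\mu\in\A_{-1}^m$.
\end{lemma}

\begin{proof}
Let $\eta\in\A_k^m$ with $k\geqslant1$. Applying $\delta_{k+1}$ to~\eqref{eq:lin} and using~\eqref{eq:delta}, we get $L\delta_k\eta=0$. By Lemma~\ref{lem:op}, $\eta=P_0\psi_k+\eta'$ with $\eta'\in\A_{k-1}^m$, and $L\eta=\tilde P_0q_k+L\eta'\in\A_{k-1}^m$. Applying $\delta_k$ to~\eqref{eq:lin} now gives
\[
\tilde P_0\{q,h\}+L\delta_{k-1}\eta'=\{q,P_0h\}.
\]
Hence $P_0=\tau(t)$ by Lemma~\ref{lem:res}, and then $L\delta_{k-1}\eta'=0$. Using Lemma~\ref{lem:op} again, we find $\eta=\tau\psi_k+P\psi_{k-1}+\mu$ with $\mu\in\A_{k-2}^m$. For $k=1$ this is the claim.

For $k\geqslant2$, the equation~\eqref{eq:lin} becomes, in view of~\eqref{eq:qk},
\[
\tau_tq_k+\tau\sum_{0<l<k}\binom kl\{q_{k-l},\psi_l\}+\T(\tilde Pq_{k-1}+L\mu)=\{q,P\psi_{k-1}+\mu\}.
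\]
All its terms lie in $\A_{k-1}^m$, and $\delta_{k-1}$ maps it to
\[
\tau_t\{q,h\}+k\tau\{q_1,h\}+\tilde P\{q,h\}+L\delta_{k-2}\mu=\{q,Ph\}.
\]
Lemma~\ref{lem:res} yields $\tau=0$, i.e., $\eta\in\A_{k-1}^m$. We can therefore descend to $k=1$.
\end{proof}

For $\eta$ of this form, the system~\eqref{eq:lin} is equivalent to
\begin{gather}\label{eq:red}
\T r=\{q,(P-\tau_t)\psi+\mu\},\qquad r:=\tilde P(q-b)+L\mu\in\A_{-1}^m.
\end{gather}

\begin{lemma}\label{lem:space}
In Lemma~\ref{lem:time}, $\ord P\leqslant1$ and $\mu\in\B^m$.
\end{lemma}

\begin{proof}
Let $\mu'$ and $R=\tilde P+L\mu'$ be the Fr\'echet derivatives of $\mu$ and $r$ with respect to~$q$. Suppose that $n:=\max(\ord P,\ord\mu'+2)\geqslant2$, where $\ord0=-\infty$. Then
\[
\sigma_n(R)=\sA_n\zeta^n+\sA_{-n}\bar\zeta^n+\zeta\bar\zeta\,\sigma_{n-2}(\mu')\ne0.
\]
The equation~\eqref{eq:red} is an identity in $\A_0$, that is, in $t$, $x$, $y$ and the unconstrained spatial derivatives of~$\psi$. Its Fr\'echet derivative with respect to $\psi$ in a direction $\varphi$ is
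\[
[\T,R]L\varphi+R\{q,\varphi\}+\{\varphi,r\}=\{L\varphi,(P-\tau_t)\psi+\mu\}+\{q,(P-\tau_t+\mu'L)\varphi\}.
\]
All terms but the first have order at most $n+1$ in $\varphi$, so $\ord[\T,R]\leqslant n-1$. By~\eqref{eq:comm}, the matrix $\sigma_n(R)$ is diagonal, and its $i$th diagonal entry $s=\sum_ps_p\zeta^{n-p}\bar\zeta^p$ satisfies $\mathcal L_is=0$. Here $s_0\in\B$ and $s_p\in\A_{-1}$. The coefficient of $\zeta^n$ in $\mathcal L_is$ is
\[
\T_is_0-\tfrac\ii2n(q-b-\F\psi)^is_0-\tfrac\ii2\psi^i_{0,-2}s_1.
\]
Differentiating it with respect to $\psi^i_{0,-2}$ gives $s_1=0$, and differentiating what remains with respect to $q^i$ gives $s_0=0$. If $s_0=\dots=s_{p-1}=0$, the coefficient of $\zeta^{n-p+1}\bar\zeta^{p-1}$ is $-p(\Db u^i)s_p$, so $s_p=0$ as well. Thus $\sigma_n(R)=0$, a contradiction.
\end{proof}

In the rest of the paper, $\phi$ denotes the stream function of a rigid motion,
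\begin{gather}\label{eq:phi}
\phi=\tfrac12\gamma(t)(x^2+y^2)+\alpha(t)x+\chi(t)y.
\end{gather}

\begin{theorem}\label{thm:sym}
Every generalized symmetry of a system from the class $\mathcal Q$ is a Lie symmetry. More precisely, the real solutions of~\eqref{eq:lin} are the tuples
\[
\eta=(\tau\psi)_t+\{\psi,\phi\}+\phi_t\one+g(t),\qquad\tau=c_1t+c_0,
\]
where the constants $c_0$, $c_1$, the function $\phi$ of the form~\eqref{eq:phi} and the tuple $g$ are such that
\begin{gather}\label{eq:class}
c:=L(\phi_t\one+g)-\{b,\phi\}-c_1b\quad\mbox{is a constant tuple}.
\end{gather}
Up to sign, $\eta$ is the characteristic of $\tau\p_t+\phi_y\p_x-\phi_x\p_y-\sum_i(c_1\psi^i+\phi_t+g^i)\p_{\psi^i}$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:time} and~\ref{lem:space}, $P=V+\sA_0$ and $\tilde P=V+\mathsf B$ with $V:=\sA_1\D+\sA_{-1}\Db$, and $r=\tilde Pq+r_0$ with $r_0:=L\mu-\tilde Pb\in\B^m$. The equality $LP=\tilde PL$ expands to
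\begin{gather}\label{eq:int}
\begin{split}
&\Db\sA_1=\D\sA_{-1}=0,\quad \mathsf B=\sA_0+\D\sA_1+\Db\sA_{-1},\\
&\Db\sA_0=[\sA_1,\F],\quad\D\sA_0=[\sA_{-1},\F],\quad\Delta\sA_0+\F\sA_0=\mathsf B\F.
\end{split}
\end{gather}
Applying $\delta_0$ to~\eqref{eq:red}, we obtain
\begin{gather}\label{eq:d0}
\tilde P\{q,h\}+\{h,r\}=\{q,(P-\tau_t)h\}.
\end{gather}
For $j\ne i$, the terms of the $i$th component that contain $q^j$ or its derivatives give $\tilde P_{ij}\{q^j,h^j\}+\{h^i,\tilde P_{ij}q^j\}=0$. The coefficients of $h^j_{\pm2}$ and then of $h^j_1$ show that $\tilde P_{ij}=0$. So $\sA_{\pm1}$, $\mathsf B$ and $\sA_0$ are diagonal. The commutators in~\eqref{eq:int} are then diagonal matrices with zero diagonal. Hence $\sA_0=\sA_0(t)$ and $\sA_{\pm1}$ are scalar, i.e., $V$ is a conformal vector field.

Since $V\{q,h\}=\{Vq,h\}+\{q,Vh\}-(\dv V)\{q,h\}$, the $i$th component of~\eqref{eq:d0} reduces to
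\[
(\tau_t-\mathsf B_{ii})\{q^i,h^i\}-q^i\{\mathsf B_{ii},h^i\}-\{r_0^i,h^i\}=0.
\]
Therefore $r_0=r_0(t)$, and $\mathsf B=\tau_t$ and $\sA_0=\tau_t-\dv V$ are scalar. The last equation in~\eqref{eq:int} gives $\dv V=0$ because $\F\ne0$. Thus $V=\{\cdot,\phi\}$ with $\phi$ of the form~\eqref{eq:phi}, and $r=\tau_tq+\{q,\phi\}+r_0$.

As $\T_i\{q^i,\phi\}=\{q^i,\T_i\phi\}$, the system~\eqref{eq:red} now reads $\tau_{tt}q+\D_tr_0=\{q,\mu-\phi_t\one\}$. It holds if and only if $\tau_{tt}=0$, $\mu=\phi_t\one+g(t)$ and $r_0$ is constant. The last condition is~\eqref{eq:class}.
\end{proof}

\begin{corollary}\label{cor:sym}
For a system from $\mathcal M'$ with $\tr\mathsf W\ne0$, in particular for any system from~$\mathcal M$, the algebra of generalized symmetries is the algebra of~\cite[Theorem~8]{kova}, spanned by
\[
\p_t,\quad\p_y,\quad\chi(t)\p_x-\chi_ty\sum_i\p_{\psi^i},\quad\p_{\psi^1},\ \dots,\ \p_{\psi^m},\quad\kappa(t)\sum_i\p_{\psi^i}.
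\]
If $\tr\mathsf W=0$, it is spanned by these vector fields and $\alpha(t)\p_y+\sum_i(\alpha_tx-\beta\alpha e^i)\p_{\psi^i}$, where $\F e=\one$.
\end{corollary}

\begin{proof}
Here $c=\F g+(2\gamma_t+\beta\gamma x+\beta\alpha-c_1\beta y)\one$. So~\eqref{eq:class} means that $\gamma=c_1=0$ and $\F g_t=-\beta\alpha_t\one$.
\end{proof}

\begin{remark}\label{rem:trace}
According to~\cite[Section~2.1]{kova}, positivity of the parameters can be replaced by their nonvanishing when computing symmetries. Corollary~\ref{cor:sym} shows that the case $\tr\mathsf W=0$ must then be set apart. For $m=2$ this case is $f_{21}=-f_{12}$.
\end{remark}

\section{Cosymmetries and conservation laws}\label{sec:cl}

In this section we assume that $\mathsf W\F$ is symmetric for an invertible diagonal matrix~$\mathsf W$, as is the case in~$\mathcal M'$. A real tuple $\mathsf W\lambda$ is then a cosymmetry, i.e., a solution of the adjoint of~\eqref{eq:lin}, if and only if
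\begin{gather}\label{eq:adj}
L\T\lambda=\{q,\lambda\}.
\end{gather}
We use a standard consequence of Vinogradov's two-line theorem~\cite[Chapter~5]{boch}. Suppose that the left-hand sides of a system and all their total derivatives can be completed to coordinates on the jet space, and that the domain in the equation manifold is contractible. Then the characteristic of a conserved current restricts to a cosymmetry, and the current is trivial if and only if this cosymmetry is zero. By Section~\ref{sec:model}, both assumptions hold for~\eqref{eq:sys} on any box.

\begin{theorem}\label{thm:cl}
The cosymmetries of the system~\eqref{eq:sys} are exactly the tuples $\mathsf W\lambda$ with
\[
\lambda=c_0\psi+\phi\one+G(t)+\big(\Phi^1(q^1),\dots,\Phi^m(q^m)\big)^{\mathsf T},\qquad L(\phi_t\one+G_t)=\{b,\phi\},
\]
where $c_0$ is a constant, $\phi$ has the form~\eqref{eq:phi} and $\Phi^i$ are smooth functions. Each of them is a conservation-law characteristic, and every local conservation law arises in this way.
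\end{theorem}

\begin{proof}
Let $\lambda$ satisfy~\eqref{eq:adj}. Then $\eta:=\T\lambda$ satisfies $\T L\eta=\T\{q,\lambda\}=\{q,\eta\}$, cf.~\cite[Theorem~4.1]{krmo}. So $\eta$ is given by Theorem~\ref{thm:sym}. Choose $G$ with $G_t=g$ and put $\mu:=\lambda-\tau\psi-\phi\one-G$. Using $L\eta=\tau q_t+c_1q+\{q,\phi\}+c$, we obtain
\[
\T\mu=0,\qquad\{q,\mu\}=c_1q+c.
\]
The first equation and~\eqref{eq:delta} imply $\mu\in\A_{-1}^m$. If $\mu^i$ had order $n\geqslant1$ in~$q$, then $\{q^i,\mu^i\}$ would have order $n+1$. Hence $\mu=\mu(t,x,y,q)$, and the second equation is
\[
q^i_x\,\p_y\mu^i-q^i_y\,\p_x\mu^i+\sum_{j\ne i}\frac{\p\mu^i}{\p q^j}\{q^i,q^j\}=c_1q^i+c^i.
\]
Splitting it with respect to the first derivatives of $q$ gives $c_1=0$, $c=0$ and $\mu^i=\mu^i(t,q^i)$. The equation $\T\mu=0$ removes the dependence on~$t$. Thus $\lambda$ has the stated form.

Conversely, consider $E:=q_t+\{\psi,q\}$ on the whole jet space. Write $(v,v'):=v^{\mathsf T}\mathsf Wv'$, and let $\simeq$ denote equality modulo total divergences. Each $\Phi^i(q^i)E^i$ is a divergence, and $(\psi,E)\simeq\frac12\D_t(\psi,L\psi)$. For $\varphi:=\phi\one+G$, integration by parts gives
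\[
(\varphi,E)\simeq(\psi,\{b,\phi\}-L\varphi_t)+(\psi,\{L\psi,\phi\}).
\]
The first summand is zero by assumption. The second is a divergence, since $\{\cdot,\phi\}$ is skew-adjoint and commutes with the self-adjoint operator~$L$. So all the listed tuples are characteristics, and hence cosymmetries.
\end{proof}

\begin{corollary}\label{cor:cl}
For a system from $\mathcal M'$ with $\tr\mathsf W\ne0$, the space of local conservation laws is spanned by those with the characteristics
\[
\kappa(t)\mathsf W\one,\quad\chi(t)y\mathsf W\one,\quad\mathsf W\psi,\quad\big(\Phi^1(q^1),\dots,\Phi^m(q^m)\big)^{\mathsf T}.
\]
These are the circulations, zonal momenta, energy and potential enstrophies of~\cite[Section~3]{kova}, so the conjecture of~\cite{kova} holds throughout the class~$\mathcal M$. If $\tr\mathsf W=0$, exactly one family has to be added, $\mathsf W(\alpha_tx\one-\beta\alpha e)$, where $\alpha=\alpha(t)$ and $\F e=\one$.
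\end{corollary}

\begin{proof}
The condition of Theorem~\ref{thm:cl} reduces to $\gamma=0$ and $\F G_t=-\beta\phi_x\one$.
\end{proof}

\section{B\"acklund correspondences}\label{sec:back}

Theorem~\ref{thm:sym} gives no information on transformations that are isolated, noninvertible or nonlocal. We treat all of them at once in the language of coverings~\cite{krvi}.

\subsection{Definition}

Fix a source system from $\mathcal Q$ and a target system of the same form, whose data are marked by tildes. For the target we also allow $\tilde m=1$. Let $\mathcal W$ be a manifold with countably many coordinates, smooth functions on which locally depend on finitely many of them. Suppose that $\mathcal W$ carries real functions $t,x,y,\psi,\tilde t,\tilde x,\tilde y,\tilde\psi$ and commuting vector fields $\D_t,\D_x,\D_y$ dual to $\mathrm dt,\mathrm dx,\mathrm dy$. Suppose also that the Jacobian of $(\tilde t,\tilde x,\tilde y)$ with respect to these fields vanishes nowhere. Their span then has a second commuting basis $\D_{\tilde t},\D_{\tilde x},\D_{\tilde y}$, dual to $\mathrm d\tilde t,\mathrm d\tilde x,\mathrm d\tilde y$.

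Put $\vt f:=\mathrm df-(\D_tf)\mathrm dt-(\D_xf)\mathrm dx-(\D_yf)\mathrm dy$, and define $\tilde\vt f$ in the same way from the second basis. The \emph{contact forms of $\psi$} are the images under $\vt$ of the $\psi^i$ and of their derivatives along the first basis. Those of $\tilde\psi$ are defined using $\tilde\vt$ and the second basis.

\begin{definition}
We call $\mathcal W$ a \emph{B\"acklund correspondence} if the following conditions hold.
\begin{itemize}\itemsep=0ex
\item[(C1)] The tuples $\psi$ and $\tilde\psi$ satisfy the source and the target system with respect to the first and the second basis, respectively.
\item[(C2)] The induced map $\mathcal W\to\mathcal E$ is a submersion, i.e., the pullbacks of the coordinates on $\mathcal E$ have linearly independent differentials at each point.
\item[(C3)] Every nonempty open set has a nonempty open subset on which some nowhere vanishing one-form is both a finite combination of contact forms of $\psi$ and a finite combination of contact forms of~$\tilde\psi$.
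\end{itemize}
\end{definition}

Three-dimensional integral manifolds of $\langle\D_t,\D_x,\D_y\rangle$ are the pairs of related solutions. Condition (C2) says that no additional equation is imposed on the source solution. Condition (C3) says that there is at least one relation between the variations of the two solutions. It cannot be dropped, as is shown by the fibre product of the equation manifolds, which pairs each solution with each solution.

For a B\"acklund transformation in the usual sense, the projections to both equation manifolds are coverings with finite-dimensional fibres. Then (C3) holds, since the contact forms of $\psi$ span a subspace of finite codimension among the forms annihilating $\D_t$, $\D_x$ and~$\D_y$. The definition also admits infinitely many nonlocal variables, such as those coming from a Lax pair.

\subsection{Module of contact forms}

It is convenient to have a field of coefficients. Take an open set $U$ provided by (C3) and a maximal filter of nonempty open sets that contains~$U$. Let $K$ be the ring of smooth complex-valued functions defined on members of the filter, two functions being identified if they agree on some member. By maximality, the set $\{f\ne0\}$ either belongs to the filter or misses one of its members. Hence $K$ is a field. Any finite collection of identities in $K$ holds on a nonempty open subset of~$U$. By (C2), the functions $\Db u^i$, $\Db q^i$ and $u^i-u^j$ with $i\ne j$ are nonzero in~$K$.

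Let $\Omega$ be the analogous $K$-space of one-forms annihilating $\D_t$, $\D_x$ and $\D_y$. Lie derivatives make it a module over the ring of operators $\mathcal D:=K[\D_t,\D,\Db]$. The maps $\vt$ and $\tilde\vt$ commute with the fields of the first and the second basis, respectively. Let $M$ and $\tilde M$ be the submodules generated by the forms $\theta^i:=\vt\psi^i$ and by the forms $\tilde\vt\tilde\psi^j$. By (C2), the forms $\vt w$ for the fibre coordinates $w$ are a $K$-basis of~$M$. By (C3), $M\cap\tilde M\ne0$. By (C1),
\begin{gather}\label{eq:linform}
\T_i\vt q^i=\{q^i,\theta^i\},\qquad\vt q=L\theta.
\end{gather}

Filtering $\mathcal D$ by order, we have $\gr\mathcal D=K[\xi,\zeta,\bar\zeta]$, where $\xi$ is the symbol of $\D_t$. The symbol of $\T_i$ is $\xi_i:=\xi+u^i\zeta+\bar u^i\bar\zeta$. We need the following facts on finitely generated modules over a filtered ring whose graded ring is commutative and Noetherian~\cite[Appendix~D]{hott}. Assigning integer degrees to generators gives a good filtration. Good filtrations induce good filtrations on submodules and quotients. The support of the graded module does not depend on the good filtration, and it is the union of the supports for any submodule and the corresponding quotient. We call a nonzero combination of $\D_t$, $\D$, $\Db$ \emph{characteristic} for a module if the prime ideal generated by its symbol belongs to this support.

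Give the generators $\theta^i$ degree zero. Then
\begin{gather}\label{eq:gr}
\gr M=\bigoplus_{i=1}^mK[\xi,\zeta,\bar\zeta]/(\zeta\bar\zeta\xi_i).
\end{gather}
Indeed, the right-hand side maps onto $\gr M$ by~\eqref{eq:linform}. Its part of degree $n$ has dimension $m$ for $n=0$ and $3mn$ for $n\geqslant1$, which is the number of fibre coordinates of order~$n$. So the map is bijective. For $\tilde M$ we have at least the analogous surjection. Hence each characteristic field of $\tilde M$ is proportional to $\D_{\tilde x}\pm\ii\D_{\tilde y}$ or to some $\tilde\T_j$.

Call a form \emph{torsion} if it is annihilated by a nonzero element of $\mathcal D_0:=K[\D,\Db]$. The spatial operators of order at most $n$ constitute a space of dimension $(n+1)(n+2)/2$. So an element of a $\mathcal D_0$-module is torsion whenever its images under these operators span a space of dimension $O(n)$.

\begin{lemma}\label{lem:mod}
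(i) The module $M$ contains no nonzero torsion forms.

(ii) For any nonzero submodule $N\subseteq M$, some $\T_i$ is characteristic.

(iii) For any nonzero submodule $N\subseteq M$, one of the fields $\D$, $\Db$ is characteristic.
\end{lemma}

\begin{proof}
(i) The $K$-linear maps $\vt w\mapsto\ell_vw$ send $M$ to formal series over $K$ and intertwine $\D$, $\Db$ with $\nabla$, $\bar\nabla$. They are jointly injective by Lemma~\ref{lem:indep}. A nonzero spatial operator cannot annihilate a nonzero series, because it multiplies the part of highest total degree by its own principal symbol.

(ii) Let $M_k$ be the span of the forms $\vt w$ with $w$ of level at most~$k$. This is a $\mathcal D_0$-module. For $k\geqslant0$, the operators $\D$ and $\Db$ act on $M_k/M_{k-1}$ as on~$\mathcal H$, so all elements of this quotient are torsion. In view of~(i), $N$ contains a nonzero form $R\vt q\in M_{-1}$, where $R$ is a row of spatial operators. Its symbol does not involve~$\xi$. If the $i$th component of this symbol in~\eqref{eq:gr} is nonzero, it is not divisible by $\xi_i$, and thus $\T_i$ is characteristic.

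(iii) Suppose the contrary. By~\eqref{eq:gr}, $\gr N\subseteq\zeta\bar\zeta\gr M$, and the latter module is finitely generated over $K[\zeta,\bar\zeta]$. Hence $N$ is finitely generated over $\mathcal D_0$ and lies in some~$M_k$. For $k\geqslant0$, the operator $\D_t$ maps $M_k/M_{k-1}$ injectively to $M_{k+1}/M_k$. It follows that $N\subseteq M_{-1}$.

Let $R\vt q\in N$ with $R=(R_1,\dots,R_m)$ of order~$n$. By~\eqref{eq:linform},
\begin{gather}\label{eq:TR}
\T_j(R\vt q)=\sum_l(\T_jR_l-R_l\T_l)\vt q^l+R\{q,\theta\}.
\end{gather}
The last term must lie in $M_{-1}$ and has order at most $n+1$ in $\theta$. So it equals $R'\vt q$ with $\ord R'\leqslant n-1$. Comparing symbols gives
\[
\sigma_n(R_l)(\bar\zeta\,\D q^l-\zeta\,\Db q^l)=2\ii\zeta\bar\zeta\sigma_{n-1}(R'_l),
\]
and therefore each $\sigma_n(R_l)$ is divisible by~$\bar\zeta$.

Choose an element of $N$ and an index $i$ for which $s:=\sigma_n(R_i)$ is nonzero and contains the factor $\bar\zeta$ with the least possible multiplicity $p\geqslant1$. By~\eqref{eq:comm} and~\eqref{eq:TR}, applying $\T_j$ with $j\ne i$ annihilates the $j$th entry of the principal symbol of $R$, keeps zero entries zero and preserves~$p$. We may thus assume that $\ord R_l<n$ for $l\ne i$. Then $\T_i(R\vt q)$ corresponds to a row of order at most $n$ whose $i$th symbol is $\mathcal L_is$. Since $\mathcal L_is\equiv-\zeta(\Db u^i)\p_{\bar\zeta}s$ modulo $\bar\zeta^p$, this symbol contains $\bar\zeta$ with multiplicity exactly $p-1$, a contradiction.
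\end{proof}

\subsection{Classification}

For a surjection $\iota\colon\{1,\dots,\tilde m\}\to\{1,\dots,m\}$, let $\sC$ be the matrix with $(\sC\psi)^j=\psi^{\iota(j)}$. Consider the point mappings
\begin{gather}\label{eq:map}
\tilde t=T^1t+T^0,\quad \tilde x+\varepsilon\ii\tilde y=A(t)(x+\ii y)+B(t),\quad
\tilde\psi=\frac{\varepsilon|A|^2}{T^1}\big(\sC\psi+\phi\one+g(t)\big).
\end{gather}
Here $\varepsilon=\pm1$, the values $T^0$, $T^1\ne0$ and $|A|\ne0$ are constant, and $\phi$ is the function~\eqref{eq:phi} determined by $A_t=\ii\gamma A$ and $B_t=(\ii\alpha-\chi)A$. We impose the conditions
\begin{gather}\label{eq:cond}
|A|^2\tilde\F\sC=\sC\F,\qquad
p:=(\Delta+|A|^2\tilde\F)(\phi\one+g)+\varepsilon T^1\tilde b(\tilde x,\tilde y)-\sC b\ \ \mbox{is constant}.
\end{gather}
Such a mapping takes solutions to solutions, since $T^1\tilde\T_j=\T_{\iota(j)}$ and $\varepsilon T^1\tilde q=\sC q+p$. If $\tilde m=m$, it is a point transformation between the two systems.

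We say that the target has \emph{positive coupling} if, for all $j\ne l$, the entries $\tilde f_{jl}$ and $\tilde f_{lj}$ are both positive or both zero.

\begin{theorem}\label{thm:back}
For any B\"acklund correspondence we have $\tilde m\geqslant m$, with equality if the projection to the target is a submersion too. Suppose that $\tilde m=m$ or that the target has positive coupling. Then the relations~\eqref{eq:map} and~\eqref{eq:cond} hold near each point of a dense open subset of~$\mathcal W$. In them, functions of $t$ are understood as functions annihilated by $\D_x$ and $\D_y$, and constants as functions annihilated also by~$\D_t$.

Consequently, on each integral manifold in this subset, $\tilde\psi$ is locally the image of $\psi$ under a point mapping~\eqref{eq:map} satisfying~\eqref{eq:cond}.
\end{theorem}

\begin{proof}
Every nonempty open set contains a set $U$ as above, so it suffices to prove the relations in~$K$. Put $N:=M\cap\tilde M$ and $K_0:=\{f\in K\mid\D f=\Db f=0\}$. Call a target layer $j$ \emph{matched} if $\tilde\T_j$ is proportional to some $\T_i$. This $i$ is unique, and we denote it by~$\iota(j)$.

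\medskip\noindent{\it Independent variables.}
By Lemma~\ref{lem:mod}(iii), $\D$ or $\Db$ is characteristic for $N$ and hence for $\tilde M$. Neither of them is proportional to a real field. So, up to order, they are proportional to $\D_{\tilde x}\pm\ii\D_{\tilde y}$. Thus $\tilde t\in K_0$, and $\Db Z=0$ for $Z:=\tilde x+\varepsilon\ii\tilde y$ with a suitable sign~$\varepsilon$. Put $A:=\frac12\D Z$ and $J:=\{\tilde x,\tilde y\}=\varepsilon|A|^2$. Then $J\D_t\tilde t\ne0$, and the source bracket is $J$ times the target bracket.

By Lemma~\ref{lem:mod}(ii), some $\T_i$ is characteristic for $N$. For any such $i$ there is a $j$ with $\T_i=(\D_t\tilde t)\tilde\T_j$. Since the target velocity is divergence-free,
\[
\T_iJ=\{\T_i\tilde x,\tilde y\}+\{\tilde x,\T_i\tilde y\}=0.
\]
The function $\Lambda:=\ln|A|^2$ therefore satisfies $\T_i\Lambda=0$, and $\Delta\Lambda=0$ because $\Db A=0$. Hence $\Delta\{\psi^i,\Lambda\}=0$, and applying $\vt$ gives
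\[
\Delta\{\theta^i,\Lambda\}=-\Delta\{\psi^i,\vt\Lambda\}.
\]
The right-hand side is torsion by the dimension count above, as $\Delta\vt\Lambda=0$. By Lemma~\ref{lem:mod}(i), the operator $\{\cdot,\Lambda\}$ must be zero. Thus $\D A=A\,\D\Lambda=0$. We obtain $Z=A(x+\ii y)+B$ with $A,B\in K_0$ and $\D_t|A|=0$.

Define $\phi$ as after~\eqref{eq:map}, so that $\D_tZ=\{\phi,Z\}$, and put $\hat\psi:=(\D_t\tilde t)\tilde\psi/J$. For a matched layer $j$, applying $\T_{\iota(j)}=(\D_t\tilde t)\tilde\T_j$ to $Z$ gives $\{\psi^{\iota(j)}+\phi,Z\}=\{\hat\psi^j,Z\}$, that is,
\begin{gather}\label{eq:matched}
\hat\psi^j=\psi^{\iota(j)}+\phi+g^j,\quad g^j\in K_0.
\end{gather}

\noindent{\it Surjectivity of $\iota$.}
Let $\Omega_0$ be the $K$-span of $\vt K_0$. It is a $\mathcal D$-submodule consisting of torsion forms, so $M\cap\Omega_0=0$. It contains $\vt\tilde t$, $\vt\tilde x$ and $\vt\tilde y$. Hence $\tilde\vt f\equiv\vt f$ for all $f$, where $\equiv$ means equality modulo~$\Omega_0$.

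Let $\T_i$ be characteristic for $N$. Then $i=\iota(j)$ for some~$j$, and~\eqref{eq:matched} gives $\theta^i\in\tilde M+\Omega_0$. So $S\theta^i\in N$ for a nonzero $S\in\mathcal D_0$. By~\eqref{eq:linform}, the module $\mathcal D\theta^i$ contains $\T_i\sum_{l\ne i}f_{il}\theta^l$. The $l$th component of the symbol of this form is $f_{il}\xi_i$. Therefore each $\T_l$ with $l\ne i$ and $f_{il}\ne0$ is characteristic for $\mathcal D\theta^i$. It is not characteristic for $\mathcal D\theta^i/\mathcal DS\theta^i$, whose graded module is annihilated by the $\xi$-free symbol of~$S$. Hence it is characteristic for $\mathcal DS\theta^i\subseteq N$.

Since $\F$ is irreducible, all $\T_i$ are characteristic for~$N$. Thus $\iota$ maps the matched layers onto $\{1,\dots,m\}$, and $\tilde m\geqslant m$. If both projections are submersions, the two systems can be interchanged, and $\tilde m=m$.

\medskip\noindent{\it Coupling matrices.}
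Let $I$ be the set of unmatched layers, and define $\sC$ as before, with zero rows for the indices in~$I$. Put $\hat\F:=|A|^2\tilde\F$ and $s:=\varepsilon/\D_t\tilde t$. Then $\tilde q=s(\Delta+\hat\F)\hat\psi+\tilde b$.

Let $M'\subseteq\Omega/\Omega_0$ be generated by the $\theta^i$, which we give degree $0$, and the $\hat\theta^l:=\vt\hat\psi^l$, $l\in I$, which we give degree $-2$. Let $V_i$ be the tensor product of $\gr M'$ with the residue field of the prime ideal $(\xi_i)$. Since $M$ embeds in $M'$, the field $\T_i$ is characteristic for $M'$, and $V_i\ne0$ by Nakayama's lemma. The top parts of~\eqref{eq:linform} and of its analogues for the unmatched target layers give the following relations in $\gr M'$, where $\tilde\xi_l$ is the symbol of $\tilde\T_l$:
\[
\zeta\bar\zeta\xi_k\theta^k=0,\qquad \tilde\xi_l\big(\zeta\bar\zeta\hat\theta^l+(\hat\F\sC\theta)^l\big)=0,\quad l\in I.
\]
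None of these $\tilde\xi_l$ is proportional to $\xi_i$. Since the generators span $V_i\ne0$, we have in $V_i$
\begin{gather}\label{eq:V}
\theta^k=0\ \ (k\ne i),\qquad\hat\theta^l=-\frac{(\hat\F\sC)_{li}}{\zeta\bar\zeta}\theta^i\ \ (l\in I),\qquad\theta^i\ne0.
\end{gather}

Now take a matched layer $j$, and put $i:=\iota(j)$, $p^j:=\tilde q^j/s-q^i$ and $\mathsf G:=\hat\F\sC-\sC\F$. By~\eqref{eq:matched},
\[
\vt p^j\equiv(\mathsf G\theta)^j+\sum_{l\in I}\hat f_{jl}\hat\theta^l,
\]
which has degree at most zero. The $j$th target equation is $s\T_ip^j+(\D_ts)(q^i+p^j)=0$. Hence
\[
s\T_i\vt p^j+s\{\theta^i,p^j\}+(\D_ts)(\vt q^i+\vt p^j)\equiv0.
\]
In $V_i$, the part of degree two gives $(\D_ts)\zeta\bar\zeta\theta^i=0$, so $\D_ts=0$. The part of degree one then gives $(\zeta\,\Db p^j-\bar\zeta\,\D p^j)\theta^i=0$, because $\xi_i$ acts on $V_i$ as zero. Thus $p^j\in K_0$, $\D_tp^j=0$ and $\vt p^j\equiv0$.

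Read the part of degree zero of the last relation in each~$V_k$. By~\eqref{eq:V}, the $j$th row of $\mathsf G$ is zero. What remains of the relation has degree $-2$, and in $V_i$ it gives
\begin{gather}\label{eq:pos}
\sum_{l\in I}\tilde f_{jl}(\tilde\F\sC)_{l,\iota(j)}=0\quad\mbox{for every matched }j.
\end{gather}

If $\tilde m=m$, then $I$ is empty by the surjectivity of~$\iota$. Suppose that the target has positive coupling and $I\ne\varnothing$. By irreducibility, there are a matched $j$ and an $l\in I$ with $\tilde f_{jl}>0$, and then $(\tilde\F\sC)_{l,\iota(j)}\geqslant\tilde f_{lj}>0$. All summands in~\eqref{eq:pos} are nonnegative, so this is impossible.

In both cases all layers are matched. The relations~\eqref{eq:matched} and $\D_ts=0$ complete~\eqref{eq:map}, while $\mathsf G=0$ and the constancy of the $p^j$ are the conditions~\eqref{eq:cond}.
\end{proof}

A \emph{differential substitution} is the case where $\mathcal W$ is a box in $\mathcal E$, the functions $\tilde t,\tilde x,\tilde y,\tilde\psi^j$ belong to $\A$, and (C1) holds. Then (C2) is trivial, and (C3) means that $\tilde\vt\tilde\psi$ vanishes identically on no nonempty open set. In other words, the substitution nowhere collapses all solutions to a single one. We call such substitutions \emph{nonconstant}.

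\begin{corollary}\label{cor:subst}
There are no nonconstant differential substitutions with $\tilde m<m$. If $\tilde m=m$ or the target has positive coupling, the nonconstant differential substitutions are exactly the point mappings~\eqref{eq:map} satisfying~\eqref{eq:cond}. In particular, any nonconstant differential substitution of a system from $\mathcal Q$ into itself is a point symmetry.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:darb}, the coefficients in Theorem~\ref{thm:back} are genuine functions of $t$ and genuine constants. The differential identities expressing~\eqref{eq:map} and~\eqref{eq:cond} extend from a dense set to the whole box by continuity. So do the discrete data $\varepsilon=\operatorname{sgn}J$ and $\sC=J^{-1}(\D_t\tilde t)\,\p\tilde\psi/\p\psi$, which are continuous because $J\D_t\tilde t\ne0$.
\end{proof}

\begin{corollary}\label{cor:phys}
If both systems belong to $\mathcal M$, the mappings in Theorem~\ref{thm:back} and Corollary~\ref{cor:subst} are
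\begin{gather*}
\tilde t=T^1t+T^0,\quad\tilde x=X^1x+X(t),\quad\tilde y=\varepsilon X^1y+Y^0,\\
\tilde\psi^j=\varepsilon\frac{(X^1)^2}{T^1}\psi^{\iota(j)}-\varepsilon\frac{X^1}{T^1}X_ty+\kappa(t)+\Psi^j,
\end{gather*}
with constants $T^0$, $T^1$, $X^1$, $Y^0$, $\Psi^j$ such that $T^1X^1\tilde\beta=\beta$ and $(X^1)^2\tilde\F\sC=\sC\F$. If $\tilde m=m$, then $\iota$ is the identity or the reversal $j\mapsto m+1-j$.
\end{corollary}

\begin{proof}
Here $p=|A|^2\tilde\F g+(2\gamma+\varepsilon T^1\tilde\beta\tilde y-\beta y)\one$. Its independence of $(x,y)$ gives $A=\beta/(T^1\tilde\beta)=:X^1$ and $\gamma=0$. Since $\one\notin\im\tilde\F$, its independence of $t$ gives $\operatorname{Im}B_t=0$ and $g_t\in\langle\one\rangle$. For $\tilde m=m$, the permutation $\iota$ must preserve the adjacency of layers.
\end{proof}

\begin{remark}\label{rem:flip}
For $\iota=\mathrm{id}$ these are the transformations of~\cite[Theorem~14]{kova}. The reversal of layers should be added to that list. It should also be added to the pseudogroup of~\cite[Theorem~12]{kova} when $f_{i,i+1}=f_{m+1-i,m-i}$ for all~$i$, e.g., for two layers of equal thickness. The simplest mapping with $\tilde m>m$ is $\tilde\psi=(\psi^1,\psi^2,\psi^1)^{\mathsf T}$, where $\tilde\beta=\beta$, $\tilde f_{12}=\tilde f_{32}=f_{12}$ and $\tilde f_{21}+\tilde f_{23}=f_{21}$.
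\end{remark}

\section{Conclusion}

For every physical multi-layer quasi-geostrophic model, the Lie symmetries and conservation laws found in~\cite{kova} exhaust the local ones of all orders (Corollaries~\ref{cor:sym} and~\ref{cor:cl}). Admitting derivatives and nonlocal variables in transformations between these models adds only the reversal and the duplication of layers to the point transformations listed there (Corollary~\ref{cor:phys}). In the whole class $\mathcal Q$, B\"acklund transformations preserve the number of layers and, up to a positive factor and a relabelling of layers, the coupling matrix. A Darboux-type construction based on a Lax pair can thus go beyond point mappings only on special families of solutions.

Such families violate condition (C2) and are not covered by Theorem~\ref{thm:back}. We have also not classified nonlocal infinitesimal symmetries, nor correspondences with $\tilde m>m$ whose target does not have positive coupling. For the latter, the proof shows that each source layer still reappears in the target in the form~\eqref{eq:matched} and that the unmatched layers obey~\eqref{eq:pos}.

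\end{document}
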